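# Proof of half-period scar revivals in the truncated Schwinger model at arbitrarily large cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-$S$ extrapolation by Desaules *et al.* [arXiv:2204.01745] suggests that quantum many-body scarring in the spin-$S$ truncated Schwinger model survives as $S\to\infty$. We prove this for the half-period revival, in which one extreme vacuum is carried into the other. For every $S$ and all sufficiently large system sizes $L$, the transfer fidelity exceeds $e^{-0.48L}$ at a time of order $S$. This is exponentially above the ergodic value, which approaches $2^{-L}$ at large $S$. We also prove that the revival of the electric field becomes perfect as $S\to\infty$: to leading order, the field on every link moves at constant speed from $S$ to $-S$, arriving at a time between $2\pi S$ and $7.21S$. Both results concern the exact dynamics, with the thermodynamic limit taken first. Neither effect occurs in the untruncated model.

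## I. Introduction

Rydberg-atom chains prepared in a Néel state oscillate for much longer than generic thermalizing systems [1]. This behavior, known as quantum many-body scarring, is captured by the PXP model [2], which is also a spin-$1/2$ lattice gauge theory [3]. It is then natural to ask what remains of scarring when the gauge field has more levels.

Desaules *et al.* found revivals from the extreme vacua of the spin-$S$ quantum link model (QLM) [4] and of the truncated Schwinger model (TSM) [5]. The state shuttles between the two extreme vacua, so that local observables such as the chiral condensate revive after half a period. By extrapolating data for $S\le4$, they argued that the fidelity density of the TSM stays above its ergodic value as $S\to\infty$.

The analytical results known to us do not settle this question. Exact scarred eigenstates exist for $S=1/2$ [6,7], where they bound the infinite-time average of the fidelity. They also exist at arbitrary integer spin in two-dimensional pure gauge theories [8]. Closest to the present work, Pandey and Bar Lev [9] solved the forward-scattering approximation for $S=1/2$ by counting alternating permutations. They found asymptotically perfect revivals and transfer within that approximation, and left the full dynamics open.

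Here we treat the full dynamics for all $S$. Section II introduces an interface representation and states two theorems. Section III proves the fidelity bound, and Sec. IV proves the inversion of the electric field. Section V discusses what remains open. The appendices contain the technical estimates.

## II. Truncated Schwinger model

### A. Mapping to an interface between two walls

Consider a ring of even length $L\ge4$. At zero mass and gauge coupling, the TSM is
$$H=\mathcal P\sum_j\tau^x_j\,\mathcal P .$$
Here $\tau_j^x$ changes $s_j^z$ by $\pm1$ with amplitude $1/2$, and $\mathcal P$ imposes $s^z_j+s^z_{j+1}\in\{0,-1\}$ [5].

Write the electric field as $E_j=(-1)^{j+1}s^z_j=S-n_j$, and set $m=2S$ and $N=mL$. The allowed configurations obey $0\le n_j\le m$ and
$$n_i-n_j\in\{0,1\}\quad\text{for adjacent odd }i\text{ and even }j.\tag{1}$$
The extreme vacua are $|0\rangle$, with all $n_j=0$, and $|0'\rangle$, with all $n_j=m$. Translating the spins by one site exchanges them.

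Let $A_j$ raise $n_j$ by one when this is allowed, and let $K_j=\frac i2(A_j^\dagger-A_j)$. With $A=\sum_jA_j$, $K=\sum_jK_j$ and $Q=\sum_jn_j$, we have
$$H=\tfrac12(A+A^\dagger),\qquad i[H,n_j]=K_j .$$
We also use the one-wall model $H_\infty$, in which all $n_j\ge0$ are allowed, and the untruncated model $H_0$, in which $n_j\in\mathbb Z$. Both obey Eq. (1).

Define heights $h_j=2n_j$ for odd $j$ and $h_j=2n_j+1$ for even $j$, as in the interface picture of Ref. [10]. Adjacent heights differ by one, and $A_j$ turns a valley into a peak. Adjacent sites cannot both be peaks or both be valleys, so $[A_i^\dagger,A_j]=0$ for $i\ne j$. Peaks and valleys are equal in number, so only moves blocked by a wall contribute to the commutator:
$$[A^\dagger,A]=B-B',\qquad i[H,K]=\tfrac12(B-B').\tag{2}$$
Here $B=\sum_{j\text{ even}}B_j$, where $B_j$ projects onto $n_{j-1}=n_{j+1}=0$. Similarly, $B'$ counts odd $j$ with $n_{j-1}=n_{j+1}=m$. This is the forward-scattering commutator [2] for general $S$. The term $B'$ is absent for $H_\infty$, and both terms are absent for $H_0$.

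Now place a fermion on every downward step. In the untruncated model, $A_j$ acts as $c^\dagger_{j+1/2}c_{j-1/2}$. A Fourier transform in the uniform shift of all $n_j$ decomposes $H_0$ into half-filled free-fermion rings with twisted boundary conditions and dispersion $\cos k$. The other two models are compressions of $H_0$, and $K=e^{-i\pi Q/2}He^{i\pi Q/2}$. Hence, in all three models,
$$\|K\|=\|H\|\le r\equiv1/\sin(\pi/L).\tag{3}$$

### B. Resonant quench from the extreme vacuum

Let $G(t)=\langle0'|e^{-iHt}|0\rangle$. The ergodic value of the fidelity density $L^{-1}\ln|G|^2$ is $-\ln\alpha_S$, where $\alpha_S=2\cos[\pi/(4S+3)]$ is the quantum dimension [5]. This value decreases from $-0.4812$ at $S=1/2$ to $-\ln2\approx-0.693$.

**Theorem 1.** There is an absolute constant $C_0$ such that, for every $S\ge1/2$,
$$\liminf_{L\to\infty}\frac1L\ln\max_{0\le t\le 9S+C_0}|G(t)|^2>-0.48,\tag{4}$$
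whereas
$$\limsup_{L\to\infty}\frac1L\ln\max_{0\le t\le2\pi S-\pi S^{1/3}}|G(t)|^2<-1.\tag{5}$$

**Theorem 2.** There is a constant $v$ with $\pi/(8\sqrt2)\le v\le1/\pi$ such that, for every link $j$ and every $0\le\tau\le2/v$,
$$\lim_{S\to\infty}\lim_{L\to\infty}\frac{\langle0|E_j(\tau S)|0\rangle}{S}=1-v\tau .\tag{6}$$

At $t=2S/v$ the field is therefore completely inverted, although it vanishes in every Gibbs state. The theorems also show that the small-$S$ fit $11.5\sqrt{S(S+1)}$ [5] cannot describe twice the transfer time at large $S$, since that is asymptotically at least $4\pi S$.

Both effects require the walls. Under $H_0$ the current $K$ is conserved, so the mean field of a vacuum state does not move. Moreover, the amplitude $G_0$ between any two uniform vacua is a Fourier coefficient, in the twist, of the free Néel amplitude $\prod_k\cos(t\cos k)$ [11]. The product runs over $L/2$ equally spaced momenta in an interval of length $\pi$. Thus
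$$\limsup_{L\to\infty}\frac1L\ln|G_0(t)|^2\le\int_0^\pi\frac{dk}{\pi}\ln|\cos(t\cos k)|\xrightarrow[t\to\infty]{}-\ln2 .$$

## III. Fidelity at the half period

The extreme vacua are at distance $N$ in the adjacency graph. The matrix element between them of a degree-$N$ polynomial in $H$ therefore depends only on its leading coefficient. We choose a polynomial that is exponentially small near zero energy, and larger only where the vacua have little spectral weight. The known matrix element then forces $G$ to be large at some time.

### A. Shortest paths between the extreme vacua

**Lemma 1.** We have $\langle0'|H^k|0\rangle=0$ for $k<N$, and
$$W\equiv2^N\langle0'|H^N|0\rangle\ge2^{-L/2}(L/\pi)^N.$$

*Proof.* Each step changes $Q$ by one, so $W$ counts the paths consisting of $N$ raising moves. We count them with a periodic version of the transfer-operator method of Elkies and of Baryshnikov and Romik [12].

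Assign a time in $[0,1]$ to every move. Then $W/N!$ is the volume of the allowed assignments. By Eq. (1), the times $x_a$ on an odd link and $y_a$ on an adjacent link must interlace:
$$x_1<y_1<x_2<\dots<x_m<y_m .$$
For ordered tuples, the indicator of this event is $\det[\mathbf 1(x_a<y_b)]$. This is the kernel of the $m$th exterior power of the Volterra operator $\mathbf 1(x<y)$, whose singular values are $\lambda_i=2/[\pi(2i-1)]$.

The exterior power alternates with its adjoint around the ring. Taking the trace gives
$$\frac W{N!}=\sum_{i_1<\dots<i_m}(\lambda_{i_1}\cdots\lambda_{i_m})^L\ge\left[\frac{(2/\pi)^m}{(2m-1)!!}\right]^L .$$
The Stirling bounds $N!\ge(N/e)^N$ and $(2m-1)!!\le\sqrt2\,(2m/e)^m$ finish the proof. ∎

### B. Energy distribution of the extreme vacuum

**Lemma 2.** For all $S$, $L$ and real $\beta$, we have $\mathcal Z(\beta)\equiv\langle0|e^{\beta H}|0\rangle\le e^{L\Lambda(\beta)}$, where
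$$\Lambda(\beta)=\frac1{32}\left[\frac{\beta^2}2+\beta\tanh\frac\beta2+8\ln\cosh\frac\beta2\right].$$

*Proof.* The graph is bipartite, so $\mathcal Z$ is even and we may take $\beta\ge0$. Let $u_s(n)=\langle n|e^{sH}|0\rangle\ge0$ and $\vartheta_s=\tanh(s/2)$. We first show that, for odd $j$ and $n_j=0$,
$$u_s(n+e_j)\ge\vartheta_s\,u_s(n),\tag{7}$$
where $e_j$ is the unit vector at $j$.

Let $H_\Omega$ be the compression of $H$ to $\Omega=\{n:n_j=0\}$. The map $n\mapsto n+e_j$ preserves adjacency on $\Omega$, and $n+e_j$ is the only neighbor of $n$ outside $\Omega$. Hence $d_s(n)=u_s(n+e_j)-\vartheta_su_s(n)$ satisfies, entry by entry,
$$\partial_sd_s\ge\left(H_\Omega-\tfrac12\vartheta_s\right)d_s+\left(\tfrac12-\tfrac12\vartheta_s^2-\partial_s\vartheta_s\right)u_s .$$
The last bracket vanishes. Since $H_\Omega$ has nonnegative entries and $d_0=0$, Eq. (7) follows.

Next, $A^\dagger|0\rangle=0$ and Eq. (2) give
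$$\mathcal Z'(\beta)=\tfrac12\langle0|[A^\dagger,e^{\beta H}]|0\rangle=\frac14\int_0^\beta\langle u_{\beta-s}|B-B'|u_s\rangle\,ds .$$
The weights $u_{\beta-s}(n)u_s(n)$ are nonnegative and sum to $\mathcal Z$.

Each $n$ with $B_j=1$ generates four configurations, obtained by raising any subset of $\{j-1,j+1\}$. These quadruples are disjoint, so Eq. (7) implies
$$\langle u_{\beta-s}|B_j|u_s\rangle\le\mathcal Z\,(1+\vartheta_s\vartheta_{\beta-s})^{-2}.$$
Dropping $B'$ and summing over the $L/2$ even links, we obtain
$$\frac{\mathcal Z'}{L\mathcal Z}\le\frac1{32}\int_0^\beta\left[1+\frac{\cosh(s-\beta/2)}{\cosh(\beta/2)}\right]^2ds=\Lambda'(\beta).\qquad∎$$

Let $\mu$ be the spectral measure of $H/r$ in $|0\rangle$. It is supported in $[-1,1]$, and by symmetry it is also the spectral measure in $|0'\rangle$. Define
$$\phi(x)=\max\{0.24,\ 0.6237x^2-0.0739,\ 0.7688x^2-0.1788\}.$$
This function is constant for $|x|\le x_0$, where $x_0^2=3139/6237$. Appendix A deduces from Lemma 2 that
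$$\mu\{|x|\ge y\}\le2e^{-L\phi(y)}\qquad(y\ge x_0),\tag{8}$$
and verifies that
$$\bar\phi\equiv\int_0^\pi\phi(\cos\theta)\frac{d\theta}\pi>0.3474>\frac{\ln2}2 .\tag{9}$$

### C. Height and time of the revival

For $\zeta\in\mathbb C$, write $\zeta=(z+1/z)/2$ with $|z|\le1$. Let $\Phi(\zeta)$ be the value at $z$ of the harmonic function in the unit disk with boundary values $\phi(\cos\theta)$. Then $\Phi$ is continuous on $\mathbb C$, equals $\phi$ on $[-1,1]$, and is independent of $S$.

**Lemma 3.** For each $S$ there are real polynomials $p_L$ of degree $N$ and leading coefficient $2^N$ such that, uniformly on compact sets,
$$L^{-1}\ln|p_L(\zeta)|\le m\ln(1/|z|)+\Phi(\zeta)-\bar\phi+o(1).\tag{10}$$

This is a Szegő-type construction from weighted potential theory [13]. It is proved in Appendix B.

*Proof of Theorem 1.* Fix $S$. Lemma 1 gives
$$\langle0'|p_L(H/r)|0\rangle=W/r^N\ge2^{-L/2}\,(1-o(1)).$$
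Splitting $\{|x|\ge x_0\}$ into short intervals and using Eqs. (8) and (10), we also have
$$\int_{|x|\ge x_0}|p_L|\,d\mu\le e^{-L\bar\phi+o(L)}.$$
By Eq. (9), this is exponentially smaller than $2^{-L/2}$.

The Cauchy–Schwarz inequality gives $|\langle0'|f(H/r)|0\rangle|\le\int|f|\,d\mu$ for any $f$. Thus, for any cutoff $0\le\chi\le1$ equal to one on $[-x_0,x_0]$, the function $f=\chi p_L$ satisfies
$$\left|\int\hat f(\xi)\,G(\xi/r)\,d\xi\right|=|\langle0'|f(H/r)|0\rangle|\ge\tfrac12\,2^{-L/2}$$
for large $L$. Our convention is $f(x)=\int\hat f(\xi)e^{-i\xi x}d\xi$.

Appendix C constructs $\chi$ and a number $\xi_*\le r(9S+C_0)$ such that
$$\int_{|\xi|\le\xi_*}|\hat f|\le e^{-0.107L+o(L)},\qquad\int_{|\xi|>\xi_*}|\hat f|\le e^{-L+o(L)}.\tag{11}$$
Since $|G(-t)|=|G(t)|\le1$, the left side of Eq. (4) is at least $0.214-\ln2>-0.48$.

For Eq. (5), the anti-Hermitian part of $e^{\gamma Q}He^{-\gamma Q}$ has norm at most $r\sinh\gamma$. Therefore
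$$|G(t)|\le e^{rt\sinh\gamma-\gamma N}.$$
Put $\epsilon=S^{-2/3}/2$ and $\gamma=\sqrt\epsilon\le1$, and use $\sinh\gamma\le\gamma(1+\gamma^2/5)$. For $t\le\pi m(1-\epsilon)$, the limiting fidelity density is at most $-\frac85m\epsilon^{3/2}<-1$. ∎

## IV. Electric field in the limit $S\to\infty$

We show that the lower wall creates a current, that the interface then detaches from the wall, and that it travels at a deterministic speed. Until the last step we work with $H_\infty$, starting from $|0\rangle$. All estimates hold for $L$ sufficiently large depending on the time. The positive constants $c,C$ are independent of $L$ and time.

### A. Current generated by the wall

By Eq. (2), $\partial_t\langle K\rangle/L=b(t)/4\ge0$, where $b=\langle B_j\rangle$ for even $j$. The operator
$$(1-B_j)H_\infty B_j=\tfrac12(A_{j-1}+A_{j+1})B_j$$
has norm $1/\sqrt2$. This gives the Mandelstam–Tamm inequality $|\dot b|\le\sqrt{2b(1-b)}$. Since $b(0)=1$, we get $b(t)\ge\cos^2(t/\sqrt2)$ for $t\le\pi/\sqrt2$.

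The thermodynamic limit exists by the Lieb–Robinson bound [14]. Integrating the bound on $b$, and using monotonicity and Eq. (3), we find that
$$v\equiv\lim_{t\to\infty}\lim_{L\to\infty}\frac{\langle K(t)\rangle}L\quad\text{exists, with}\quad\frac{\pi}{8\sqrt2}\le v\le\frac1\pi .\tag{12}$$

### B. Propagation estimate

Fix a large time $t$, which will also serve as a length scale. Let $w(x)$ and $a(x,k)=\sum_da_d(x)e^{idk}$ be real, smooth and compactly supported in $x$, with finitely many harmonics $d$. Define
$$Q_w=\frac1t\sum_jw(j/t)\,n_j,\qquad \mathrm{Op}(a)=\sum_{y,d}a_d\!\left(\frac{y+d/2}t\right)c^\dagger_{y+d}c_y .$$
The untruncated current $K_j^0$ obeys $\sum_jw(j/t)K^0_j=\mathrm{Op}(w\sin k)$. We use two free-fermion facts:
$$i[H_0,\mathrm{Op}(a)]=t^{-1}\mathrm{Op}(\sin k\,\partial_xa)+O(1/t),\tag{13}$$
$$t^{-1}\mathrm{Op}(a)\le\iint\max(a,0)\,\frac{dx\,dk}{2\pi}+O(t^{-1/2}).\tag{14}$$
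The first follows by commuting the one-body matrices. For the second, cut the chain into blocks of length about $\sqrt t$, freeze the coefficients in each block, and close each block into a ring. This changes $\mathrm{Op}(a)$ by $O(\sqrt t)$ in norm, and the result is diagonal in momentum.

Let $\Pi$ project onto the configurations with all $n_j\ge0$.

**Lemma 4.** Evolve $|0\rangle$ with $H_\infty$ until $t_0=t^{1/4}$, and then with $H_*\in\{H_\infty,H_0\}$ until $t$. Let $a(x,k,\sigma)$, $0\le\sigma\le1$, be a fixed smooth family of symbols that vanishes at $\sigma=1$. Set $Y_s=\mathrm{Op}(a(\cdot,\cdot,s/t))$, compressed by $\Pi$ if $H_*=H_\infty$. Suppose that, for a scalar function $\eta$,
$$\partial_sY_s+i[H_*,Q_w+Y_s]\le\eta(s).$$
Then, for each $\epsilon>0$ and all large $t$, the final state satisfies
$$\Pr\Big(Q_w>\langle Y_{t_0}\rangle_{t_0}+\int_{t_0}^t\eta(s)\,ds+\epsilon t\Big)\le e^{-\epsilon t^{1/3}}.$$

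The proof, in Appendix D, is a many-body version of the method of propagation observables [15].

### C. Detachment from the wall

Choose $w$ even, nonincreasing in $|x|$, equal to one on $[-0.4,0.4]$, and supported in $[-1/2,1/2]$. Define
$$q(x,\sigma)=\int_0^{1-\sigma}w\big(\max(|x|-y,0)\big)\,dy\ge0 .$$
This function is smooth and satisfies
$$-\partial_\sigma q-w=|\partial_xq|,\qquad\int|\partial_xq|\,dx=2(1-\sigma),\qquad\int q(x,0)\,dx=1+\int w .$$
We apply Lemma 4 with $H_*=H_\infty$, with $-w$ in place of $w$, and with $Y_s=-\sum_jq(j/t,s/t)K_j$.

A move below the wall at $j$ can be undone in one step only at $j$. Hence $\Pi H_0(1-\Pi)K_j^0\Pi=\frac i4B_j$, where we set $B_j=0$ for odd $j$. It follows that
$$i[H_\infty,K_j]=\Pi\,i[H_0,K^0_j]\,\Pi+\tfrac12B_j .$$
Because $q\ge0$, the wall term can be dropped from the upper bound. By Eq. (13), what remains is
$$t^{-1}\Pi\,\mathrm{Op}\big(\sin k\,[\,|\partial_xq|-\partial_xq\sin k\,]\big)\Pi+o(1).$$
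The square bracket is nonnegative and $\int\partial_xq\,dx=0$. Equation (14) therefore allows $\eta(s)=2(1-s/t)/\pi+o(1)$.

Two-site translation invariance and Eq. (12) give $\langle Y_{t_0}\rangle_{t_0}=-vt(1+\int w)+o(t)$. Thus, except with probability $e^{-ct^{1/3}}$,
$$Q_w/t\ge1.8v-1/\pi-0.01>0.17 .$$
If $n_0=0$ or $n_1=0$, however, Eq. (1) gives $n_j\le|j|/2+1$, so that $Q_w/t\le1/8+o(1)$. Consequently, for every $j$,
$$\Pr(n_j=0\text{ at time }t)\le Ce^{-ct^{1/3}}.\tag{15}$$

### D. Free flight and inversion

First let the evolution after $t_0$ be generated by $H_0$. Take $w\ge0$ supported in $[-\epsilon,\epsilon]$ with $\int w=1$, and put
$$a(x,k,\sigma)=\sin k\int_0^{1-\sigma}w(x+y\sin k)\,dy .$$
Then
$$\partial_\sigma a+\sin k\,\partial_xa+w\sin k=0,\qquad\int a(x,k,0)\,dx=\sin k .$$
Truncate the Fourier series in $k$ at a high fixed order. The first identity then holds up to a uniform error $\epsilon$, and the second remains exact.

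Equations (13) and (14) now allow $\eta=O(\epsilon)$, and translation invariance gives $\langle Y_{t_0}\rangle_{t_0}=vt+o(t)$. Lemma 4, applied with both signs, yields $|Q_w-vt|\le O(\epsilon)t$ except with probability $2e^{-\epsilon t^{1/3}}$. By Eq. (1), the same conclusion holds for $n_0$ and $n_1$, and hence for every $n_j$.

To compare different evolutions, let $\psi_s=e^{-iH_\infty s}|0\rangle$, and suppose that $H'=H_\infty+\sum_jD_j$ is used instead from time $t_1$ to $t$. Let $O$ be a single-link projector. By Duhamel's formula, its expectation changes by at most
$$\sum_j\int_{t_1}^t\big|\langle\psi_s|[D_j,O'(t-s)]|\psi_s\rangle\big|\,ds\le Ct^3\sup_{j,\ t_1\le s\le t}\|D_j\psi_s\|+Ce^{-t},\tag{16}$$
where $O'$ evolves with $H'$. The Lieb–Robinson bound controls the links at distance greater than $t^2$.

For $H'=H_0$ and $t_1=t_0$, we have $\|D_j\psi_s\|^2\le\Pr(n_j=0)$. Equations (15) and (16) then transfer the free estimate to the one-wall model. For every $\epsilon>0$,
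$$\Pr(|n_j-vt|>\epsilon t)\le Ce^{-ct^{1/12}}.\tag{17}$$

*Proof of Theorem 2.* Take $H'=H$, $t_1=0$ and $t=\tau S$ with $0<\tau<2/v$. Now $\|D_j\psi_s\|^2\le\Pr(n_j\ge m)$.

For $s\le m$, conjugation by $e^{n_j}$ and the bound $\|K_j\|\le1/2$ show that this probability is at most $e^{s\sinh1-2m}\le e^{-0.8m}$. For $m\le s\le\tau S$, Eq. (17) bounds it by $Ce^{-cS^{1/12}}$, because $v\tau<2$.

The right side of Eq. (16) therefore vanishes as $S\to\infty$. Hence $n_j/S\to v\tau$ in probability in the TSM. Since $0\le n_j/S\le2$, Eq. (6) follows. The endpoint $\tau=2/v$ follows from $|\partial_t\langle n_j\rangle|\le1/2$. ∎

## V. Conclusions and outlook

We have shown that the half-period revival of the TSM survives the limits $L\to\infty$ and then $S\to\infty$. Its fidelity density stays above $-0.48$, and the inversion of the electric field becomes complete. The mechanism is a finite impulse from the cutoff, which launches the interface with at least $87\%$ of the largest possible current. The bulk dynamics then conserves that current.

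Our results concern the transfer between the extreme vacua. We have not bounded the full-period return fidelity fitted in Ref. [5], which would require control of the reflection from the upper wall. The constant $0.48$ is much weaker than those numerical data suggest. The constant $C_0$ is large, so the time window in Eq. (4) is informative mainly at large $S$. We make no claim about individual eigenstates.

Up to a rescaling of time, Theorem 1 also covers the PXP model and the spin-$1$ QLM. The QLM at large $S$ remains open, because its commutator $[A^\dagger,A]$ is not confined to the walls.

## Appendix A: Constants in the tail bound

We have
$$32\Lambda'(\beta)=\beta+5\tanh(\beta/2)+(\beta/2)\,\mathrm{sech}^2(\beta/2).$$
Thus $\Lambda'(\beta)/\beta$ decreases for $\beta>0$, and $\Lambda$ is concave as a function of $\beta^2$. For any $\beta_0>0$,
$$\Lambda(\beta)\le d+\frac{\Lambda'(\beta_0)}{2\beta_0}\beta^2,\qquad d=\Lambda(\beta_0)-\tfrac12\beta_0\Lambda'(\beta_0).$$
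Chernoff's inequality and $r\ge L/\pi$ give $\mu\{|x|\ge y\}\le2e^{-L(ay^2-d)}$, with $a=\beta_0/[2\pi^2\Lambda'(\beta_0)]$. The following two choices prove Eq. (8).

| $\beta_0$ | $32\Lambda$ | $32\Lambda'$ | $a$ | $d$ |
|---|---|---|---|---|
| $3$ | $14.05897$ | $7.79680$ | $0.62377$ | $0.073868$ |
| $9/2$ | $27.06932$ | $9.48793$ | $0.76888$ | $0.178796$ |

For Eq. (9), put $u=2y-1$ and define
$$J(y)=\int_0^\pi\max(\cos^2\theta-y,0)\frac{d\theta}\pi=\frac{\sqrt{1-u^2}-u\arccos u}{2\pi}.$$
Then
$$\bar\phi=0.24+0.6237\,J\!\left(\tfrac{3139}{6237}\right)+0.1451\,J\!\left(\tfrac{1049}{1451}\right).$$
The two values of $J$ exceed $0.1575$ and $0.0637$, respectively. Hence $\bar\phi>0.3474$, while $\frac12\ln2<0.3466$.

## Appendix B: Construction of the polynomial

The function $U(\zeta)=m\ln(1/|z|)+\Phi(\zeta)$ is continuous on $\mathbb C$ and harmonic off $[-1,1]$. We show that it is subharmonic.

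At a point $x\in[-1,1]$, let $ax^2-d$ be a branch attaining the maximum that defines $\phi$. Note that $0\le a\le1\le m$. The maximum principle gives
$$U\ge U_0\equiv m\ln(1/|z|)+\tfrac a2\,\mathrm{Re}\,z^2+\tfrac a2-d,$$
with equality at $x$. Using $2(\zeta-\cos\theta)=z^{-1}(1-ze^{i\theta})(1-ze^{-i\theta})$, we find
$$U_0(\zeta)=\tfrac a2-d+\int_0^\pi\ln|2(\zeta-\cos\theta)|\,(m-a\cos2\theta)\frac{d\theta}\pi .$$
The density is nonnegative, so $U_0$ is subharmonic. Hence $U$ obeys the sub-mean-value inequality at $x$.

At infinity, $U=m\ln|2\zeta|+\bar\phi+o(1)$. The Riesz representation theorem [13] therefore gives a probability measure $\nu$ on $[-1,1]$ with
$$U(\zeta)-\bar\phi=m\int\ln|2(\zeta-x)|\,d\nu(x).$$
Choose points $x_1,\dots,x_N\in[-1,1]$ whose empirical measures converge weakly to $\nu$, and set $p_L(\zeta)=\prod_i2(\zeta-x_i)$.

Bound the logarithmic kernel from above by $\ln\max(2|\zeta-x|,\delta)$. For fixed $\delta$, its empirical averages converge uniformly on compact sets. As $\delta\downarrow0$, the limits decrease to the continuous function $(U-\bar\phi)/m$. This convergence is uniform on compact sets by Dini's theorem, which proves Lemma 3. ∎

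## Appendix C: Time window

Integrating the derivative of $\arccos$ vertically gives, for $|\mathrm{Re}\,\zeta|<1$,
$$\ln(1/|z|)=|\mathrm{Im}\arccos\zeta|\le\frac{|\mathrm{Im}\,\zeta|}{\sqrt{1-(\mathrm{Re}\,\zeta)^2}}.$$
We have $(1-x_0^2)^{-1/2}<1.42$, and $\Phi-\bar\phi<-0.1074$ on $[-x_0,x_0]$. By continuity and Lemma 3, there is a $\delta>0$, independent of $S$, such that for large $L$
$$|p_L(\zeta)|\le Me^{1.42N|\mathrm{Im}\,\zeta|},\qquad M=e^{-0.107L},$$
within distance $2\delta$ of $[-x_0,x_0]$.

Let $\ell=200L$ and $R=1.42N+\ell/\delta$. Cauchy's estimate on circles of radius $j/R\le\delta$ yields
$$|p_L^{(j)}(x)|\le e\sqrt\ell\,MR^j\qquad(|x|\le x_0+\delta,\ \ j\le\ell).$$

We use an Ehrenpreis cutoff. Let $\chi$ be the indicator of $[-x_0-\delta/2,\,x_0+\delta/2]$ convolved with $\ell$ centered uniform densities of width $\delta/\ell$. It equals one on $[-x_0,x_0]$, vanishes for $|x|>x_0+\delta$, and obeys $\|\chi^{(j)}\|_\infty\le(2\ell/\delta)^j$ for $j\le\ell$.

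With $R_1=1.42N+3\ell/\delta$, Leibniz's rule and integration by parts give
$$|\hat f(\xi)|\le M\min\{1,\ e\sqrt\ell\,(R_1/|\xi|)^\ell\}.$$
Equation (11) follows with $\xi_*=e^{1/200}R_1$. Finally,
$$\xi_*/r\le e^{1/200}(2.84\pi S+600\pi/\delta)\le9S+C_0 .$$

## Appendix D: Proof of the propagation estimate

Let $\psi_s$ be the evolving state of Lemma 4. Put $\gamma=t^{-2/3}$ and $\varphi_s=e^{\gamma Q_w}e^{\gamma Y_s}\psi_s$.

*Growth of the norm.* We have $\partial_s\varphi_s=e^{\gamma Q_w}\mathcal G\,e^{-\gamma Q_w}\varphi_s$, where
$$\mathcal G=\sum_{k\ge0}\frac{\gamma^k}{k!}\,\mathrm{ad}_{Y_s}^k\Big(-iH_*+\frac{\gamma}{k+1}\partial_sY_s\Big).$$
For $k\ge1$, locality expresses each nested commutator as a sum of products of $k+1$ hopping operators. The absolute values of the coefficients total at most $Ct\,k!\,C^k$. Conjugation by $e^{\gamma Q_w}$ multiplies each product by $e^{O((k+1)\gamma/t)}$.

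This conjugation turns $-iH_*$ into $-iH_*+\gamma\,i[H_*,Q_w]+O(\gamma^2/t)$, and changes the rest of $\mathcal G$ by $O(\gamma^2)$. The terms of order $\gamma^2$ in $\mathcal G$ are anti-Hermitian. Those of higher order total $O(\gamma^3t)=O(1/t)$. Therefore
$$\partial_s\ln\|\varphi_s\|\le\gamma\eta(s)+O(1/t).\tag{D1}$$

*Removing $Q_w$ at time $t_0$.* Let $Y=Y_{t_0}$ and $\tilde\varphi=e^{\gamma Y}\psi_{t_0}$. Hölder's inequality gives
$$\|\varphi_{t_0}\|\le\|\tilde\varphi\|^{1-\gamma}\|e^{Q_w}\tilde\varphi\|^\gamma .$$
Conjugation by $e^{Q_w}$ changes $H_\infty$ by $O(1)$ in norm, and $\|e^{Q_w}Ye^{-Q_w}\|\le Ct$. Thus $\|e^{Q_w}\tilde\varphi\|\le e^{C(\gamma t+t_0)}$, while $\|\tilde\varphi\|\ge e^{-C\gamma t}$. It follows that
$$\ln\|\varphi_{t_0}\|\le\ln\|\tilde\varphi\|+o(1).\tag{D2}$$

*Concentration at time $t_0$.* By the Lieb–Robinson bound [14], $e^{iH_\infty t_0}Ye^{-iH_\infty t_0}$ equals a sum $\sum_{b=1}^{n_{\rm b}}X_b$ up to an error $Ce^{-c\sqrt t}$ in norm. Here $n_{\rm b}=O(\sqrt t)$, each $X_b$ is Hermitian with norm $O(\sqrt t)$, and only consecutive $X_b$ have overlapping supports. The error is negligible in the exponential, since $\gamma t\ll\sqrt t$.

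Center each $X_b$ in the product state $|0\rangle$. A term of the $2k$th moment vanishes unless each of its indices lies within distance one of another. A graph on $2k$ vertices with no isolated vertex has a dominating set of size $k$. The number of surviving terms is therefore at most $4^kn_{\rm b}^k(3k)^k$, and the moment is at most $(Ckt^{3/2})^k$.

The centered sum is thus sub-Gaussian with variance parameter $O(t^{3/2})$. This gives
$$\ln\|\tilde\varphi\|\le\gamma\langle Y\rangle_{t_0}+O(t^{1/6}).\tag{D3}$$

Since $Y_t=0$, Markov's inequality gives $\Pr(Q_w>\lambda)\le e^{-2\gamma\lambda}\|\varphi_t\|^2$. By Eqs. (D1)–(D3), the probability in Lemma 4 is at most $\exp[-2\epsilon t^{1/3}+O(t^{1/6})]$. ∎

## References

[1] H. Bernien *et al.*, Nature **551**, 579 (2017).

[2] C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018); Phys. Rev. B **98**, 155134 (2018).

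[3] F. M. Surace *et al.*, Phys. Rev. X **10**, 021041 (2020).

[4] J.-Y. Desaules, D. Banerjee, A. Hudomal, Z. Papić, A. Sen, and J. C. Halimeh, arXiv:2203.08830.

[5] J.-Y. Desaules, A. Hudomal, D. Banerjee, A. Sen, Z. Papić, and J. C. Halimeh, arXiv:2204.01745.

[6] C.-J. Lin and O. I. Motrunich, Phys. Rev. Lett. **122**, 173401 (2019).

[7] A. N. Ivanov and O. I. Motrunich, arXiv:2503.16327.

[8] T. Budde, M. Krstić Marinković, and J. C. Pinto Barros, Phys. Rev. D **110**, 094506 (2024).

[9] S. Pandey and Y. Bar Lev, arXiv:2611.36263.

[10] A. Lerose, arXiv:2409.14544.

[11] F. Andraschko and J. Sirker, arXiv:1312.4165.

[12] N. D. Elkies, Amer. Math. Monthly **110**, 561 (2003); Y. Baryshnikov and D. Romik, arXiv:0709.0498.

[13] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019). For bounded finite-range interactions, a local observable evolved for time $t$ is approximated within norm $Ce^{Ct-R}$ by one supported within distance $R$, also for infinite-dimensional sites.

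[15] I. M. Sigal and A. Soffer, Ann. Math. **126**, 35 (1987).
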